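\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}}
\def\bbN{\mathbb{N}}
\def\bbZ{\mathbb{Z}}
\def\bfg{\mathbf{g}}
\def\bfp{\mathbf{p}}
\def\bft{\mathbf{t}}
\def\bfO{\mathbf{O}}
\def\bfP{\mathbf{P}}
\def\calL{\mathcal{L}}
\def\oo{{\rm o}}
\def\op{{\rm op}}
\def\tr{{\mathsf T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\im}{Im}

\title[A short proof of affine Koszul duality]
{A short proof of the parabolic/singular Koszul duality
for affine Kac-Moody algebras}
\author{Claude}
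\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shan, Varagnolo and Vasserot that the
truncated blocks of the affine parabolic category O are Koszul and balanced,
and that Koszul duality exchanges the parabolic and singular types and the sign
of the level. Two elementary lemmas, one on graded characters of tilting
modules and one on quadratic algebras, take the place of the finite
codimensional Schubert varieties and the graded translation functors of the
original proof.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The aim of this paper is to give a short proof of the following theorem of Shan,
Varagnolo and Vasserot \cite[thm.~3.12]{SVV}. A truncated block of the affine
category O, of parabolic type $\nu$ and singular type $\mu$ at a positive level,
is Koszul and balanced, and its Koszul dual is a truncated block of parabolic
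type $\mu$ and singular type $\nu$ at a negative level. This theorem is the
source of the Koszul gradings obtained in loc.~cit.\ for $q$-Schur algebras and
for the category O of cyclotomic rational double affine Hecke algebras.

In finite type the duality goes back to \cite{So1} for regular blocks, to
\cite{BGS} when one of $\mu$, $\nu$ is empty, and to \cite{B} in general. In the
Kac-Moody case, a geometric version involving Whittaker sheaves is proved in
\cite{BY}, and a version for regular blocks in terms of linear complexes is given
in \cite{MOS}. As far as we know, \cite{SVV} contains the only proof of the full
statement for the affine category O.

That proof starts from an isomorphism between the algebra of a non-parabolic
block at a positive level and the Ext algebra of a regular parabolic block at a
negative level. This is the affine form of Soergel's argument. It follows quickly
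from the localization theorem and the work of Fiebig and Braden-MacPherson, and it
is our starting point too. Two difficulties remain, and they account for most of
the work in \cite{SVV}.

The first is to control the grading induced on the Ringel dual. In \cite{SVV}
this is done with the intersection cohomology of finite codimensional Schubert
varieties in Kashiwara's flag manifold and with graded lifts of deformed tilting
modules. We observe that no such construction is needed. The graded character of
a tilting module is self-dual and has nonnegative coefficients, and this is enough
to recover it from the ungraded character (Lemma \ref{lem:tilting}). The same
lemma yields the Koszulity of the regular block, with no use of mixed sheaves.

The second is to treat blocks which are both parabolic and singular. In
\cite{SVV} one constructs graded translation functors, and compares them with the
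structure functor, the cohomology functor and the parabolic truncation. We use no
such comparison. Passing to a parabolic block amounts to killing some idempotents,
and passing to a singular block is the quadratic dual operation. Both operations
are defined on isomorphism classes of quadratic algebras, and the theorem says
that they commute. A glance at the relations gives a surjection from one composite
to the other (Lemma \ref{lem:quadratic}), and the two have the same dimension.

Several ideas below come from earlier work. That parabolic quotients are Koszul
dual to singular subalgebras underlies \cite{BGS}, \cite{B}, \cite{MOS}. As in
\cite{SVV}, we change the sign of the level with Mazorchuk's theorem \cite{Ma}
that the Koszul and Ringel dualities commute for balanced algebras. Self-duality
was used to compute the weights of tilting sheaves in \cite{Y}, and Lemma
\ref{lem:tilting} is in the same spirit. An identity of the kind in Lemma
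\ref{lem:hecke} appears in \cite{H}, and the polynomials in that lemma are the
double parabolic Kazhdan-Lusztig polynomials, see \cite{Gr}. Lemma
\ref{lem:parabolic} is an abstract form of a well-known property of parabolic
Verma modules, compare \cite[sec.~5]{Ma2}. No result of \cite{SVV} is used.

The paper is organized as follows. Section \ref{sec:prelim} contains the
algebraic lemmas. In Section \ref{sec:O} we introduce the truncated categories
and state the theorem. Section \ref{sec:loc} contains an identity in the Hecke
algebra and the geometric input. The theorem is proved in Section
\ref{sec:proof}.

\section{Preliminaries on Koszul algebras and highest weight categories}
\label{sec:prelim}

\subsection{Graded algebras}\label{sec:graded}
An \emph{algebra} $C$ is a basic finite dimensional $\bbC$-algebra with a complete
system of primitive orthogonal idempotents $1_x$, $x\in\Lambda$, which admits a
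\emph{duality}, i.e., an anti-automorphism fixing each $1_x$. In particular, we
need not distinguish $C$ from $C^\op$. Isomorphisms are required to match the
idempotents, for a bijection of the index sets which is specified or obvious. Let
$L(x)$ be the simple modules. For $e\subset\Lambda$ put
$$C[e]=C/(1_x\,;\,x\notin e).$$
The $C[e]$-modules form the Serre subcategory generated by the $L(x)$ with
$x\in e$.

A \emph{graded algebra} has $C^{<0}=0$, $C^0=\bigoplus_x\bbC 1_x$ and a homogeneous
duality. Its Hilbert matrix is $P(C)_{x,y}=\sum_it^i\dim(1_xC^i1_y)$. The shift of
graded modules is $(M\langle j\rangle)^i=M^{i-j}$, and $\ext$ denotes extensions of
graded modules. If $C$ is generated in degrees $\leqslant 1$, then it is isomorphic
to the graded algebra associated with its radical filtration. Hence \emph{an
isomorphism between two such algebras can always be replaced by a graded one}. We
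use this without further mention.

\subsection{Koszul duality}
If $C$ has finite global dimension, let $C^!=\Ext_C(L,L)^\op$ with
$L=\bigoplus_xL(x)$. It is a graded algebra for the cohomological degree, and it
depends only on the ungraded algebra $C$.

Let $C=T(V)/(R)$ be quadratic, where $T(V)$ is the tensor algebra of a
$C^0$-bimodule $V$ and $R\subset V\otimes_{C^0}V$. Its quadratic dual is
$C^\perp=T(V^*)/(R^\perp)$, where $1_xV^*1_y$ is dual to $1_xV1_y$. It may be
infinite dimensional. If $C$ is Koszul of finite global dimension, then $C$ is
quadratic, $C^!$ is Koszul, and
\begin{equation}\label{eq:koszul}
C^!\simeq C^\perp,\qquad (C^!)^!\simeq C,\qquad P(C^!)(t)\,P(C)(-t)=1,
\end{equation}
see \cite[sec.~2.9--2.11]{BGS}.

\begin{lemma}\label{lem:quadratic}
Let $C$ be quadratic, let $e,f\subset\Lambda$ and put $g=e\cap f$. There is a
surjective homomorphism
$$\bigl(C^\perp[e]\bigr)^\perp[g]\longrightarrow\bigl(C[f]^\perp[g]\bigr)^\perp$$
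such that $1_x\mapsto 1_x$ for each $x\in g$.
\end{lemma}

\begin{proof}
We have $V\otimes_{C^0}V=\bigoplus_{x,y,z}1_xV1_y\otimes 1_yV1_z$. Let $\pi_e$ be
the projection onto the sum of the terms with $x,y,z\in e$, and put
$V_e=\bigoplus_{x,y\in e}1_xV1_y$. Then $C[e]$ is quadratic, with generators $V_e$
and relations $\pi_e(R)$. The orthogonal of $\pi_e(R^\perp)$ in $\im\pi_e$ is
$R\cap\im\pi_e$, so $(C^\perp[e])^\perp$ has generators $V_e$ and relations
$R\cap\im\pi_e$.

Thus both algebras in the lemma are generated by $V_g$, and their relations are
respectively
$$\pi_g(R\cap\im\pi_e)\qquad\text{and}\qquad\pi_f(R)\cap\im\pi_g.$$
If $r\in R\cap\im\pi_e$, then $\pi_g(r)=\pi_f\pi_e(r)=\pi_f(r)$. So the first space
is contained in the second.
\end{proof}

\subsection{Highest weight categories}\label{sec:hw}
Let $C$ be quasi-hereditary for an order $\preccurlyeq$ on $\Lambda$. Let
$\Delta(x)$, $\nabla(x)$, $T(x)$ be the standard, costandard and indecomposable
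tilting modules, and let $d(C)_{x,y}=[\Delta(x):L(y)]$. The Ringel dual
$C^\diamond=\End_C(\bigoplus_xT(x))^\op$ is quasi-hereditary for the opposite order,
and $(C^\diamond)^\diamond\simeq C$.

Assume that $C$ is graded. The modules above have graded lifts
\cite[cor.~4, 5]{MO}, which we normalize so that the composition factor $L(x)$ is in
degree $0$. This gives a $\bbZ$-grading on $C^\diamond$, called the \emph{natural}
one, which need not be positive. The duality reverses the shift, exchanges
$\Delta(x)$ and $\nabla(x)$, and fixes $L(x)$ and $T(x)$. Put
$$D(C)_{x,y}=\sum_jt^j\,[\Delta(x):L(y)\langle j\rangle].$$
The matrix $D=D(C)$ is \emph{unitriangular}: its diagonal entries are $1$, and
$D_{x,y}=0$ unless $y\preccurlyeq x$. The BGG reciprocity gives
\begin{gather}
P(C)=D^\tr D,\label{eq:bgg}\\
\sum_{i,j}(-1)^it^j\dim\ext^i_C(\Delta(x),L(y)\langle j\rangle)
=\bigl((D^\tr)^{-1}\bigr)_{x,y}.\label{eq:euler}
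\end{gather}
Moreover, \emph{$D$ is the only unitriangular solution of} \eqref{eq:bgg}. Indeed,
if $X$ is another one, then $DX^{-1}=(XD^{-1})^\tr$ is unitriangular for both
orders. Setting $t=1$, the same statements hold for $d(C)$ when $C$ is not graded.

For a unitriangular matrix $X$ we put
$$X^!(t)=\bigl(X(-t)^\tr\bigr)^{-1}.$$
It is unitriangular for the opposite order, and $(X^!)^!=X$. A matrix over
$\bbZ[t,t^{-1}]$ is \emph{self-dual} if its entries are fixed by $t\mapsto t^{-1}$.

\begin{lemma}\label{lem:tilting}
Let $C$ be a graded quasi-hereditary algebra and $D=D(C)$. Let $X$ be a matrix over
$\bbZ[t]$ such that $X(0)=1$, $X(1)=d(C^\diamond)$ and $X(t)^\tr D(t^{-1})$ is
self-dual. Then the natural grading makes $C^\diamond$ a (positively) graded algebra,
and $D(C^\diamond)=X$.
\end{lemma}

\begin{proof}
In the graded Grothendieck group write $[T(y)]=\sum_xY_{x,y}(t)[\nabla(x)]$. The
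matrix $Y$ has entries in $\bbN[t,t^{-1}]$ and is unitriangular for the opposite
order. By duality we also have $[T(y)]=\sum_xY_{x,y}(t^{-1})[\Delta(x)]$, so the
Hilbert matrix of $C^\diamond$ is $Y^\tr Y$. In particular $Y(1)=d(C^\diamond)$. It
is enough to prove that $Y=X$, because then $Y^\tr Y\equiv 1$ modulo $t\bbZ[t]$, and
the duality of $C$ induces a homogeneous duality of $C^\diamond$.

The rows of $Y(t)^\tr D(t^{-1})$ express the $[T(y)]$ in the basis of simple modules,
so this matrix is self-dual. Put $U=Y-X$. Then $U(1)=0$ and $U(t)^\tr D(t^{-1})$ is
self-dual. Assume that the $y$-th column of $U$ is nonzero, and choose $x$ maximal
with $U_{x,y}\neq 0$. Since $D$ is unitriangular, the $(y,x)$ entry of
$U(t)^\tr D(t^{-1})$ is $U_{x,y}(t)$. Hence $U_{x,y}(t)=U_{x,y}(t^{-1})$. The
coefficients of $U_{x,y}$ in degrees $\leqslant 0$ are nonnegative, because
$X\equiv 1$ modulo $t$ and $Y_{y,y}=1$. So all its coefficients are nonnegative.
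Since $U_{x,y}(1)=0$, we get $U_{x,y}=0$, a contradiction.
\end{proof}

\subsection{Standard Koszul algebras}
A graded quasi-hereditary algebra $C$ is \emph{standard Koszul} if its standard
modules have linear projective resolutions, i.e., if
$\ext^i_C(\Delta(x),L(y)\langle j\rangle)=0$ for $i\neq j$. In this case
\eqref{eq:euler} reads
\begin{equation}\label{eq:ext}
\sum_it^i\dim\Ext^i_C(\Delta(x),L(y))=D(C)^!_{x,y}.
\end{equation}
It is \emph{balanced} if its standard modules have linear tilting coresolutions. The
conditions on costandard modules which are usually included in these definitions
follow by duality. We use two general results.

\begin{thm}\label{thm:mazorchuk}
(a) \cite[thm.~7]{MO} If $C$ is standard Koszul and the natural grading of
$C^\diamond$ is positive, then $C$ is balanced.

(b) \cite[thm.~1]{Ma} If $C$ is balanced, then it is Koszul and standard Koszul, the
algebras $C^\diamond$ and $C^!$ are balanced for the opposite order, and
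$(C^!)^\diamond\simeq(C^\diamond)^!$ as graded quasi-hereditary algebras.
\end{thm}

If $C$ is balanced, then \eqref{eq:koszul} and \eqref{eq:bgg} give
$P(C^!)=(D(C)^!)^\tr D(C)^!$. Hence
\begin{equation}\label{eq:Ddual}
D(C^!)=D(C)^!.
\end{equation}

\begin{lemma}\label{lem:parabolic}
Let $C$ be standard Koszul and $f\subset\Lambda$. Assume that $C'=C[f]$ is
quasi-hereditary for the induced order, and that each of its standard modules
$\Delta'(y)$ fits in an exact sequence of $C$-modules
$$0\to M_n\to\cdots\to M_1\to\Delta(y)\to\Delta'(y)\to 0,$$
where the $M_k$ are direct sums of modules $\Delta(a)$ with $a\notin f$. Then $C'$ is
standard Koszul, and $D(C')^!$ is the submatrix of $D(C)^!$ indexed by $f$.
\end{lemma}

\begin{proof}
Let $x\in f$. Recall that $\Ext^i_C(\Delta(x),\nabla(a))=0$ unless $i=0$ and $a=x$.
Applying the duality to the exact sequence, we get
$\Ext^{>0}_C(\Delta(x),\nabla'(y))=0$ for each $y\in f$. An injective $C'$-module $I$
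is filtered by the $\nabla'(y)$, so $\Ext_C^{>0}(\Delta(x),I)=0$.

Let $P_\bullet$ be a linear projective resolution of $\Delta(x)$. Then
$P'_\bullet=C'\otimes_CP_\bullet$ is a linear complex of projective $C'$-modules.
Since $\Hom_{C'}(P'_\bullet,I)=\Hom_C(P_\bullet,I)$ for each $I$ as above, it is exact
in positive degrees. Its $0$-th homology is $C'\otimes_C\Delta(x)$, which is
$\Delta'(x)$ because $C'\otimes_CM_1=0$. So $C'$ is standard Koszul, and
$\Ext^i_{C'}(\Delta'(x),L(y))=\Ext^i_C(\Delta(x),L(y))$ for $y\in f$. We conclude by
\eqref{eq:ext}.
\end{proof}

\section{Affine Lie algebras and the parabolic category $\bfO$}\label{sec:O}

\subsection{Affine Lie algebras}\label{sec:affine}
Let $\bfg$ be the affine Kac-Moody algebra associated with a simple complex Lie
algebra, and let $\bft$ be its Cartan subalgebra. Let $W$ be the affine Weyl group,
with length function $l$ and Bruhat order $\leqslant$. It acts on $\bft^*$ by
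$x\bullet\lambda=x(\lambda+\hat\rho)-\hat\rho$.

A \emph{parabolic type} is a proper subset $\nu$ of the set of simple roots. The empty
one is denoted by $\phi$. Let $\bfp_\nu\subset\bfg$ be the corresponding parabolic
subalgebra, $W_\nu$ the finite Weyl group of its Levi subalgebra, and $w_\nu$ the
longest element of $W_\nu$. For each parabolic type $\mu$, choose an integral weight
$\oo_{\mu,+}$ such that $\oo_{\mu,+}+\hat\rho$ is dominant with stabilizer $W_\mu$, and
put $\oo_{\mu,-}=-\oo_{\mu,+}-2\hat\rho$. The weights $\oo_{\mu,\pm}+\hat\rho$ have
positive and negative level respectively. No relation between the levels for different
$\mu$ is assumed.

Call a double coset $W_\nu xW_\mu$ \emph{free} if it has $|W_\nu|\,|W_\mu|$ elements.
Let $I^\nu_\mu$ be the set of shortest representatives of the free double cosets. For
$x\in I^\nu_\mu$, the longest representative is $x_-=w_\nu xw_\mu$. The following facts
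are standard, see e.g., \cite[sec.~2.7]{Ca} for the first one.
\begin{itemize}
\item[(W1)] Let $x$ be shortest in $W_\nu xW_\mu$. Each element of this double coset
can be written as $uxu'$ with $u\in W_\nu$, $u'\in W_\mu$ and additive lengths. If
$x\notin I^\nu_\mu$, then $sx=xs'$ for some simple reflections $s\in W_\nu$,
$s'\in W_\mu$.
\item[(W2)] Sending an element to the shortest, or to the longest, element of its double
coset preserves the Bruhat order.
\item[(W3)] The weights in $W\bullet\oo_{\mu,+}$ which are dominant for the Levi
subalgebra of $\bfp_\nu$ (we say \emph{$\nu$-dominant}) are the $x\bullet\oo_{\mu,+}$
with $x\in I^\nu_\mu$. Those in $W\bullet\oo_{\mu,-}$ are the
$x_-\bullet\oo_{\mu,-}=w_\nu x\bullet\oo_{\mu,-}$ with $x\in I^\nu_\mu$.
\item[(W4)] An element $a$ is both shortest in $W_\nu a$ and longest in $aW_\mu$ if and
only if $a=xw_\mu$ with $x\in I^\nu_\mu$.
\end{itemize}
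For (W4), note that if $a$ is longest in $aW_\mu$ and $\alpha\in\nu$, then
$a^{-1}(\alpha)$ is not a positive root of $W_\mu$. So $a\bullet\oo_{\mu,+}$ is
$\nu$-dominant if and only if $a^{-1}(\alpha)>0$ for all $\alpha\in\nu$.

\subsection{The truncated category $\bfO$}
Let $\bfO^\nu_{\mu,\pm}$ be the category of $\bft$-semisimple, $\bfp_\nu$-locally finite
$\bfg$-modules whose simple subquotients have their highest weights in
$W\bullet\oo_{\mu,\pm}$. For a $\nu$-dominant weight $\lambda$, let $V^\nu(\lambda)$ be
the parabolic Verma module and $L(\lambda)$ its top. Put $V=V^\phi$. Inducing the BGG
resolution from the Levi subalgebra, we get an exact sequence
\begin{equation}\label{eq:BGG}
0\to M_{l(w_\nu)}\to\cdots\to M_0\to V^\nu(\lambda)\to 0,\qquad
M_k=\bigoplus_{u\in W_\nu,\ l(u)=k}V(u\bullet\lambda).
\end{equation}
The weights $u\bullet\lambda$ with $u\neq 1$ are not $\nu$-dominant.

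A triple $(\nu,\mu,z)$ is \emph{admissible} if $z$ is longest in $W_\nu zW_\mu$. Then
the set $\{a\in W\,;\,a\leqslant z\}$ is a union of double cosets, and the triples
$(\phi,\mu,z)$, $(\nu,\phi,z)$, $(\mu,\nu,z^{-1})$ are also admissible. Put
${}^zI^\nu_\mu=\{x\in I^\nu_\mu\,;\,x\leqslant z\}$. We attach two algebras to an
admissible triple. Both have their idempotents indexed by ${}^zI^\nu_\mu$.

At the positive level, $L(x\bullet\oo_{\mu,+})$ has a projective cover $P^\nu(x)$ in
$\bfO^\nu_{\mu,+}$. It has a finite filtration by modules $V^\nu(y\bullet\oo_{\mu,+})$
with $y\leqslant x$, see \cite{RW}, \cite{So2}. Put
$$A^\nu_\mu(z)=\End\Bigl(\bigoplus_{x\in{}^zI^\nu_\mu}P^\nu(x)\Bigr)^\op.$$
The exact functor $\Hom(\bigoplus_xP^\nu(x),\bullet)$ identifies the
$A^\nu_\mu(z)$-modules with the Serre quotient of $\bfO^\nu_{\mu,+}$ in which the simple
modules with $x\not\leqslant z$ are killed.

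At the negative level, consider the finite length modules in $\bfO^\nu_{\mu,-}$ whose
composition factors are among the $L(x_-\bullet\oo_{\mu,-})$ with $x\in{}^zI^\nu_\mu$.
They form a highest weight category for the Bruhat order, with standard objects
$V^\nu(x_-\bullet\oo_{\mu,-})$ and with the BGG duality, see \cite{RW},
\cite[thm.~3.5]{CPS}. Let $B^\nu_\mu(z)$ be its basic algebra.

\begin{prop}\label{prop:O}
Let $(\nu,\mu,z)$ be admissible.

(a) We have $A^\nu_\mu(z)\simeq B^\nu_\mu(z)^\diamond$. Thus $A^\nu_\mu(z)$ has a duality
and is quasi-hereditary for the opposite Bruhat order. Its standard modules are the
images of the $V^\nu(x\bullet\oo_{\mu,+})$.

(b) We have $A^\nu_\mu(z)\simeq A^\phi_\mu(z)[{}^zI^\nu_\mu]$ with $1_x\mapsto 1_x$, and
$B^\nu_\mu(z)\simeq B^\phi_\mu(z)[w_\nu\,{}^zI^\nu_\mu]$ with $1_x\mapsto 1_{w_\nu x}$.
\end{prop}

\begin{proof}
By \cite[thm.~6.6, proof of cor.~7.6]{So2}, there is an exact contravariant equivalence
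between the modules with a finite parabolic Verma flag in $\bfO^\nu_{\mu,+}$ and in
$\bfO^\nu_{\mu,-}$. It takes $V^\nu(x\bullet\oo_{\mu,+})$ to
$V^\nu(x_-\bullet\oo_{\mu,-})$, and $P^\nu(x)$ to the indecomposable tilting module of
highest weight $x_-\bullet\oo_{\mu,-}$. This gives $(a)$.

Being $\bfp_\nu$-locally finite is stable under extensions in the category O. With
(W3), this gives the second claim of $(b)$. For the first one, let $x\in{}^zI^\nu_\mu$
and $J={}^zI^\phi_\mu\setminus{}^zI^\nu_\mu$. Let $K\subset P^\phi(x)$ be the sum of the
images of all maps $P^\phi(y)\to P^\phi(x)$ with $y\in J$. We must check that
$P^\phi(x)/K$ is $P^\nu(x)$, which is the largest $\bfp_\nu$-locally finite quotient of
$P^\phi(x)$. The image of $K$ in $P^\nu(x)$ is zero by (W3). Conversely, $P^\phi(x)/K$ is
filtered by quotients of modules $V(a\bullet\oo_{\mu,+})$ with $a\in{}^zI^\phi_\mu$, and
has no subquotient $L(y\bullet\oo_{\mu,+})$ with $y\in J$. If $a\in J$, such a quotient is
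zero. Otherwise $sa\in J$ for each simple reflection $s\in W_\nu$, so it is a quotient of
$V^\nu(a\bullet\oo_{\mu,+})$ by \eqref{eq:BGG}. Hence $P^\phi(x)/K$ is
$\bfp_\nu$-locally finite.
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm:main}
Let $(\nu,\mu,z)$ be admissible. Put $A=A^\nu_\mu(z)$ and $B=B^\mu_\nu(z^{-1})$. There are
algebra isomorphisms
$$A\simeq B^!,\qquad A^!\simeq B$$
such that $1_x\mapsto 1_{x^{-1}}$ for each $x\in{}^zI^\nu_\mu$. The graded algebras $A^!$
and $B^!$ are Koszul and balanced, and there is a graded algebra isomorphism
$(A^!)^!\simeq B^!$ such that $1_x\mapsto 1_{x^{-1}}$. In particular, the categories of
finite dimensional modules over $A$ and $B$ are Koszul, and each is the Koszul dual of
the other.
\end{thm}

\begin{rk}
For $w\in I^\nu_\mu$, $z=w_-$ and $v=z^{-1}$, this is \cite[thm.~3.12]{SVV}. Indeed, by
(W2), the algebras $A$, $A^!$, $B$, $B^!$ are those denoted there by
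${}^w\!A^\nu_{\mu,+}$, ${}^w\!\bar A^\nu_{\mu,+}$, ${}^v\!A^\mu_{\nu,-}$,
${}^v\!\bar A^\mu_{\nu,-}$. At the negative level, loc.~cit.\ uses the longest
representatives as labels, so our $1_{x^{-1}}$ is its $1_y$ with $y=x_-^{-1}$.
\end{rk}

\section{The Hecke algebra and localization}\label{sec:loc}

\subsection{Kazhdan-Lusztig polynomials}
Let $P_{x,y}$ be the Kazhdan-Lusztig polynomials of $W$, and put
$h_{x,y}=t^{l(y)-l(x)}P_{x,y}(t^{-2})$. We have $h_{x,y}=h_{x^{-1},y^{-1}}$,
$h_{x,x}=1$, $h_{x,y}\in t\bbZ[t]$ for $x<y$, and $h_{x,y}=0$ unless $x\leqslant y$.
Given an admissible triple $(\nu,\mu,z)$, we define two matrices indexed by
${}^zI^\nu_\mu$:
\begin{align*}
(N^\nu_\mu)_{x,y}&=\sum_{u\in W_\mu}(-t)^{l(u)}\,h_{w_\nu xu,\,w_\nu y},\\
(\check N^\nu_\mu)_{x,y}&=(N^\mu_\nu)_{x^{-1},y^{-1}}
=\sum_{u\in W_\nu}(-t)^{l(u)}\,h_{uxw_\mu,\,yw_\mu}.
\end{align*}
By (W1) and (W2), they are unitriangular for the opposite Bruhat order, and they are equal
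to $1$ at $t=0$. Note that
\begin{equation}\label{eq:sub}
(N^\nu_\mu)_{x,y}=(N^\phi_\mu)_{w_\nu x,\,w_\nu y}.
\end{equation}

\begin{lemma}\label{lem:hecke}
Put $N=N^\nu_\mu$ and $\check N=\check N^\nu_\mu$. The matrix
$\check N(t^{-1})^\tr N^!(t)$ is self-dual.
\end{lemma}

\begin{proof}
Consider the Hecke algebra of $W$, with its standard basis $(H_x)$ and the relations
$(H_s-t)(H_s+t^{-1})=0$. Its bar involution is given by $t\mapsto t^{-1}$,
$H_x\mapsto H_{x^{-1}}^{-1}$. By \cite{KL}, the elements
$$C_y=\sum_xh_{x,y}(-t)H_x,\qquad C'_y=\sum_xh_{x,y}(t^{-1})H_x$$
are bar invariant, and we have $C_{w_\nu}H_s=-t^{-1}C_{w_\nu}$ and
$H_{s'}C'_{w_\mu}=tC'_{w_\mu}$ for simple reflections $s\in W_\nu$, $s'\in W_\mu$.

For $x$ shortest in $W_\nu xW_\mu$, put $m_x=C_{w_\nu}H_xC'_{w_\mu}$. If
$x\notin I^\nu_\mu$, then (W1) gives $-t^{-1}m_x=tm_x$, so $m_x=0$. The $m_x$ with
$x\in I^\nu_\mu$ are linearly independent, because they are nonzero and supported on
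different double cosets.

Let $y\in{}^zI^\nu_\mu$. Since $P_{ua,w_\nu y}=P_{a,w_\nu y}$ for $u\in W_\nu$, we have
$$C_{w_\nu y}=\sum_ah_{w_\nu a,\,w_\nu y}(-t)\,C_{w_\nu}H_a,$$
where $a$ runs over the elements which are shortest in $W_\nu a$. By (W1) we can write
$a=xu$ with $x$ shortest in its double coset and $u\in W_\mu$. Then
$C_{w_\nu}H_aC'_{w_\mu}=t^{l(u)}m_x$. If $x\in I^\nu_\mu$, each $u\in W_\mu$ occurs exactly
once. Hence
\begin{equation}\label{eq:canonical}
b_y:=C_{w_\nu y}C'_{w_\mu}=\sum_xN_{x,y}(-t)\,m_x.
\end{equation}
The $b_y$ are bar invariant and linearly independent, and $m_x=\sum_yN^!_{x,y}(t)\,b_y$.

The ring anti-automorphism given by $t\mapsto-t^{-1}$, $H_x\mapsto H_{x^{-1}}$ commutes with
the bar involution and exchanges $C_y$ and $C'_{y^{-1}}$. Applying it to
\eqref{eq:canonical} for the triple $(\mu,\nu,z^{-1})$, we see that
$\sum_x\check N_{x,y}(t^{-1})\,m_x$ is bar invariant. So are its coordinates in the basis
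$(b_{y'})$, which form the $y$-th row of $\check N(t^{-1})^\tr N^!(t)$.
\end{proof}

\subsection{Schubert varieties}
Let $z$ be longest in $zW_\mu$. Let $X_\mu$ be the Schubert variety associated with $z$ in
the partial affine flag variety of type $\mu$. It is a projective variety, stratified by
affine cells indexed by ${}^zI^\phi_\mu$. The torus $T$ with Lie algebra $\bft$ acts on it,
with one fixed point in each cell. Let $\bfP(X_\mu)$ be the category of perverse sheaves of
$\bbC$-vector spaces which are constructible for this stratification. Let $IC_x$ be its
simple objects, and put $\calL=\bigoplus_xIC_x$. We use the following known results.

\begin{itemize}
\item[(G1)] The category $\bfP(X_\mu)$ is a highest weight category for the Bruhat order.
Its standard objects $\Delta_x$ are the extensions by zero of the constant perverse sheaves
on the cells. Its Ext groups agree with those in the derived category of sheaves
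\cite[thm.~3.3.1, cor.~3.3.2]{BGS}.

\item[(G2)] We have
$\sum_it^i\dim\Ext^i(\Delta_x,IC_y)=h_{xw_\mu,yw_\mu}=(\check N^\phi_\mu)_{x,y}$. This is the
usual formula for the stalks of $IC_y$, see \cite[thm.~12.2.9]{Ku} for $\mu=\phi$. The
general case follows by smooth pull-back. By the resulting parity vanishing,
$\Ext(\calL,\calL)$ has the Hilbert matrix $(\check N^\phi_\mu)^\tr\check N^\phi_\mu$
\cite[thm.~3.4.1]{BGS}.

\item[(G3)] The algebra $\Ext(\calL,\calL)$ acts faithfully on $H(X_\mu,\calL)$. See
\cite{G}, and \cite[sec.~4]{AR} for Kac-Moody flag varieties.

\item[(G4)] There is an equivalence from the finite dimensional
$B^\phi_\phi(z^{-1})$-modules to $\bfP(X_\phi)$ which takes $L(x^{-1}\bullet\oo_{\phi,-})$ to
$IC_x$. This is the localization theorem at a negative level, see \cite[thm.~5.5]{FG},
\cite[sec.~7.15]{BD}, \cite{KT}.
\end{itemize}

Let $S$ be the $T$-equivariant cohomology of a point. We identify it with the symmetric
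algebra of $\bft$ by the invariant form, so that roots and coroots are proportional. Let $R$
be the localization of $S$ at the augmentation ideal, and let $Q$ be the fraction field. We
also use the following.

\begin{itemize}
\item[(G5)] The modules $P^\phi(x)$ in $\bfO^\phi_{\mu,+}$ lift to projective modules
$P_R(x)$ in the deformed category O over $R$. The $R$-modules $\Hom(P_R(x),P_R(y))$ are free
of finite rank, and they specialize to $\Hom(P^\phi(x),P^\phi(y))$ \cite[sec.~2]{F1}.

\item[(G6)] Consider the moment graph with vertex set $W/W_\mu$ and with an edge labelled by
$\alpha$ between distinct cosets $xW_\mu$, $s_\alpha xW_\mu$. There is a fully faithful functor
from the modules with a Verma flag in the deformed block to the modules over the structure
algebra of this graph. It takes $P_R(x)$ to the space of sections of the Braden-MacPherson
sheaf of $x$, tensored with $R$ \cite[thm.~7.1, rk.~7.6]{F2}. This space of sections is
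$H_T(X_\mu,IC_x)$, and the restriction to the vertices is the restriction to the fixed points
\cite[thm.~1.5, 1.6, 1.8]{BM}.
\end{itemize}

\subsection{Projective modules and extensions}

\begin{prop}\label{prop:soergel}
Let $z$ be longest in $zW_\mu$. There is an algebra isomorphism
$A^\phi_\mu(z)\simeq B^\mu_\phi(z^{-1})^!$ such that $1_x\mapsto 1_{x^{-1}}$. For the resulting
grading we have $D(A^\phi_\mu(z))=\check N^\phi_\mu$.
\end{prop}

\begin{proof}
The projection $\pi:X_\phi\to X_\mu$ is a fibration whose fiber is the flag variety of the Levi
subgroup, and $\pi_*\pi^*\mathcal{F}\simeq\bigoplus_{u\in W_\mu}\mathcal{F}[-2l(u)]$. Hence the
exact functor $\pi^*[l(w_\mu)]:\bfP(X_\mu)\to\bfP(X_\phi)$ is bijective on $\Hom$ and $\Ext^1$.
It takes $IC_x$ to $IC_{xw_\mu}$, so it identifies $\bfP(X_\mu)$ with the Serre subcategory
generated by these objects. By (G4) and Proposition \ref{prop:O}$(b)$, this subcategory is
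equivalent to the finite dimensional $B^\mu_\phi(z^{-1})$-modules. So (G1) gives
$B^\mu_\phi(z^{-1})^!\simeq E^\op$, where $E=\Ext(\calL,\calL)$.

Put $H=H_T(X_\mu,\calL)$. By parity vanishing, the $S$-modules $H$ and $\Ext_T(\calL,\calL)$ are
free, and they specialize to $H(X_\mu,\calL)$ and $E$. The restriction to the fixed points gives
a decomposition
$$Q\otimes_SH=\bigoplus_yQ\otimes_SH_T(\calL_y),$$
where $\calL_y$ is the stalk at the fixed point $y$. Let $F\subset\End_S(H)$ be the subalgebra of
the maps which preserve this decomposition. These are precisely the maps which commute with the
structure algebra, because it separates the vertices. So (G5) and (G6) imply that $R\otimes_SF$ is
free over $R$, and that $\bbC\otimes_SF\simeq A^\phi_\mu(z)^\op$. Computing the rank of $F$ over $Q$
and using (G2), we get
$$\dim(\bbC\otimes_SF)=\sum_y\bigl(\dim H(\calL_y)\bigr)^2=\dim E.$$

The action on $H$ gives a homomorphism $\Ext_T(\calL,\calL)\to F$. It specializes to a homomorphism
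$E\to\bbC\otimes_SF$ which matches the idempotents. The latter is injective by (G3), because the
action of $E$ on $H(X_\mu,\calL)$ factors through it. Hence it is bijective. The formula for
$D(A^\phi_\mu(z))$ follows from (G2) and the uniqueness in \eqref{eq:bgg}.
\end{proof}

\begin{rk}
The proposition holds for any choice of $\oo_{\mu,+}$ and $\oo_{\phi,-}$. So $A^\phi_\mu(z)$ does
not depend on the choice of $\oo_{\mu,+}$, and in particular not on its level. By Proposition
\ref{prop:O}, the same is true for all the algebras $A^\nu_\mu(z)$ and $B^\nu_\mu(z)$.
\end{rk}

\begin{cor}\label{cor:dA}
For each admissible triple we have $d(A^\nu_\mu(z))=\check N^\nu_\mu(1)$.
\end{cor}

\begin{proof}
Let $x,y\in{}^zI^\nu_\mu$. By \eqref{eq:BGG} and Proposition \ref{prop:soergel}, we have
$$[V^\nu(x\bullet\oo_{\mu,+}):L(y\bullet\oo_{\mu,+})]
=\sum_{u\in W_\nu}(-1)^{l(u)}h_{uxw_\mu,\,yw_\mu}(1).\qedhere$$
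\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{df}
An admissible triple $(\nu,\mu,z)$ is \emph{good} if $B^\nu_\mu(z)$ has a standard Koszul grading
such that $D(B^\nu_\mu(z))^!=N^\nu_\mu$.
\end{df}

We first prove that all admissible triples are good, and then we identify the Koszul dual.

\begin{lemma}\label{lem:good}
Let $(\nu,\mu,z)$ be admissible.

(a) If $(\nu,\mu,z)$ is good, then $B^\nu_\mu(z)$ and its Ringel dual $A^\nu_\mu(z)$ are balanced,
and $D(A^\nu_\mu(z))=\check N^\nu_\mu$.

(b) If $(\phi,\mu,z)$ is good, then so is $(\nu,\mu,z)$.
\end{lemma}

\begin{proof}
For $(a)$, apply Lemma \ref{lem:tilting} to $C=B^\nu_\mu(z)$ and $X=\check N^\nu_\mu$. Its hypotheses
hold by Proposition \ref{prop:O}$(a)$, Corollary \ref{cor:dA} and Lemma \ref{lem:hecke}. Then use
Theorem \ref{thm:mazorchuk}. For $(b)$, apply Lemma \ref{lem:parabolic} to $C=B^\phi_\mu(z)$. Its
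hypotheses hold by Proposition \ref{prop:O}$(b)$ and \eqref{eq:BGG}. Then use \eqref{eq:sub}.
\end{proof}

\subsection{The regular case}

\begin{prop}\label{prop:regular}
The triple $(\phi,\phi,z)$ is good for each $z\in W$.
\end{prop}

\begin{proof}
Put $A=A^\phi_\phi(z)$, $B=B^\phi_\phi(z)$ and
$h=(h_{x,y})_{x,y\leqslant z}=N^\phi_\phi=\check N^\phi_\phi$. By (G1), (G2) and (G4), applied to
$z^{-1}$, we have
\begin{equation}\label{eq:regular}
\sum_it^i\dim\Ext^i_B(\Delta(x),L(y))=h_{x,y}.
\end{equation}
Taking $t=-1$, we get $d(B)=h^!(1)$ from the ungraded form of \eqref{eq:euler}. By Proposition
\ref{prop:soergel}, the algebra $A$ is graded with $D(A)=h$. The matrix $h^!(t)^\tr h(t^{-1})$ is
self-dual, being the transpose of the one in Lemma \ref{lem:hecke}. So Lemma \ref{lem:tilting}, with
$C=A$ and $X=h^!$, shows that $B=A^\diamond$ is positively graded with $D(B)=h^!$.

It remains to see that this grading is standard Koszul. We argue as in the numerical criterion
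\cite[thm.~2.11.1]{BGS}. Fix $x,y$ and put $a_{i,j}=\dim\ext^i_B(\Delta(x),L(y)\langle j\rangle)$. By
\eqref{eq:regular} and \eqref{eq:euler}, we have
$$\sum_{i,j}a_{i,j}\,t^i=h_{x,y}(t),\qquad\sum_{i,j}(-1)^ia_{i,j}\,t^j=h_{x,y}(-t).$$
All exponents in $h_{x,y}$ have the parity of $l(y)-l(x)$. By the first equality, so do all $i$ with
$a_{i,j}\neq 0$. Thus the second equality becomes $\sum a_{i,j}t^j=h_{x,y}(t)$. Differentiating both at
$t=1$, we get $\sum(j-i)\,a_{i,j}=0$. Since the grading is positive, we have $a_{i,j}=0$ for $j<i$.
Hence $a_{i,j}=0$ for all $j\neq i$.
\end{proof}

\subsection{The singular case}

\begin{prop}\label{prop:singular}
Let $z$ be longest in $zW_\mu$. Then $(\phi,\mu,z)$ is good, and there is an isomorphism
$B^\phi_\mu(z)\simeq A^\mu_\phi(z^{-1})^!$ such that $1_x\mapsto 1_{x^{-1}}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:regular} and Lemma \ref{lem:good}, the algebra $C=B^\mu_\phi(z^{-1})$ is
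balanced, and so is $C^\diamond=A^\mu_\phi(z^{-1})$, with $D(C^\diamond)=\check N^\mu_\phi$. By
Proposition \ref{prop:soergel} we have $A^\phi_\mu(z)\simeq C^!$. This isomorphism respects the
quasi-hereditary structures, since both are given by the opposite Bruhat order. Thus Proposition
\ref{prop:O}$(a)$ and Theorem \ref{thm:mazorchuk}$(b)$ give
$$B^\phi_\mu(z)\simeq A^\phi_\mu(z)^\diamond\simeq(C^!)^\diamond\simeq(C^\diamond)^!
=A^\mu_\phi(z^{-1})^!.$$
The right hand side is balanced, hence standard Koszul. For this grading, \eqref{eq:Ddual} shows that
$D(B^\phi_\mu(z))^!$ is obtained from $\check N^\mu_\phi$ by inverting the indices. So it is equal to
$N^\phi_\mu$.
\end{proof}

Combining this with Lemma \ref{lem:good}, we get the following.

\begin{cor}\label{cor:balanced}
Every admissible triple is good. All the algebras $A^\nu_\mu(z)$ and $B^\nu_\mu(z)$ have a balanced
grading, which is in particular a Koszul grading. \qed
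\end{cor}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Lemma \ref{lem:quadratic} to the Koszul algebra $C=A^\phi_\phi(z)$ and to the sets
$$e=\{a\leqslant z\,;\,a\text{ is longest in }aW_\mu\},\qquad
f=\{a\leqslant z\,;\,a\text{ is shortest in }W_\nu a\}.$$
By (W4), we have $g=e\cap f=\{xw_\mu\,;\,x\in{}^zI^\nu_\mu\}$. By Corollary \ref{cor:balanced}, each
algebra listed below is Koszul, so that its quadratic dual is its Koszul dual. The middle column gives
the index of the idempotent which corresponds to $1_a$.
$$\begin{array}{lll}
C^\perp\simeq B^\phi_\phi(z^{-1}) & a^{-1}
&\text{by Proposition \ref{prop:soergel},}\\[2pt]
C^\perp[e]\simeq B^\mu_\phi(z^{-1}) & w_\mu a^{-1}
&\text{by Proposition \ref{prop:O}$(b)$,}\\[2pt]
(C^\perp[e])^\perp\simeq A^\phi_\mu(z) & aw_\mu
&\text{by Proposition \ref{prop:soergel},}\\[2pt]
(C^\perp[e])^\perp[g]\simeq A^\nu_\mu(z)=A\quad & aw_\mu
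&\text{by Proposition \ref{prop:O}$(b)$,}\\[8pt]
C[f]\simeq A^\nu_\phi(z) & a
&\text{by Proposition \ref{prop:O}$(b)$,}\\[2pt]
C[f]^\perp\simeq B^\phi_\nu(z^{-1}) & a^{-1}
&\text{by Proposition \ref{prop:singular},}\\[2pt]
C[f]^\perp[g]\simeq B^\mu_\nu(z^{-1})=B & w_\mu a^{-1}\quad
&\text{by Proposition \ref{prop:O}$(b)$.}
\end{array}$$
No compatibility between these isomorphisms is needed. Indeed, by Section \ref{sec:graded} they can be
chosen graded, and the operations $(\bullet)^\perp$ and $(\bullet)[e]$ respect graded isomorphisms which
match the idempotents.

Lemma \ref{lem:quadratic} now gives a surjective homomorphism
$$p:A\to B^!,\qquad 1_x\mapsto 1_{x^{-1}}.$$
The triple $(\mu,\nu,z^{-1})$ is good, so \eqref{eq:Ddual} gives $D(B^!)=N^\mu_\nu$. By Corollary
\ref{cor:dA}, we have
$$d(A)_{x,y}=(\check N^\nu_\mu)_{x,y}(1)=(N^\mu_\nu)_{x^{-1},y^{-1}}(1)=d(B^!)_{x^{-1},y^{-1}}.$$
Hence $\dim A=\dim B^!$ by \eqref{eq:bgg}, and $p$ is an isomorphism.

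The graded algebra $B$ is balanced by Corollary \ref{cor:balanced}. So $B$ and $B^!$ are Koszul and
balanced by Theorem \ref{thm:mazorchuk}$(b)$. By \eqref{eq:koszul}, the map $p$ induces graded algebra
isomorphisms $A^!\simeq(B^!)^!\simeq B$ and $(A^!)^!\simeq B^!$ such that $1_x\mapsto 1_{x^{-1}}$. The
theorem is proved.
\end{proof}

\end{document}
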